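# Independent optical control of all collective modes of a membrane array

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that all collective modes of $N$ membranes can be addressed separately in one fixed cavity, for any $N$ and any membrane reflectivity. With ordinary mirrors, $N$ consecutive resonances couple linearly, one to one, to $N$ orthogonal modes. We obtain the bilinear couplings between these modes in closed form. With a birefringent end mirror they cancel exactly between pairs of drives, so that the linearized system separates into $N$ single-oscillator problems. In the absence of absorption, every mode has a ratio of coupling to linewidth at least $\sqrt{N/2}$ times the best value for one membrane. Unbalancing the drives switches on a coupling between any two modes.

---

A dielectric membrane inside an optical resonator is by now a standard system for the control of mechanical motion with light [1,2]. Cavities containing two membranes have been built in several forms [3]. Larger arrays would provide registers of long-lived oscillators with a common optical interface.

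Such a register is useful only if its modes can be manipulated one at a time. Two effects stand in the way. First, an optical resonance couples linearly to a single combination of the displacements, so that an array of identical membranes tends to have dark modes that cannot be cooled [4]. Second, the resonance frequency contains terms bilinear in the displacements, through which light intended for one mode mixes the others.

In this Letter we remove both obstacles for arbitrary $N$, treating multiple scattering between the membranes exactly. We first exhibit two cavities whose resonances address a complete orthogonal set of collective modes. We then compute all bilinear couplings and show how to cancel them. Finally we discuss coupling strengths, quantum nondemolition (QND) energy measurements, and the extension to unequal membranes and arbitrary mode shapes.

The problem was posed by Bhattacharya and Meystre [5]. They used reflection symmetry to remove the bilinear term for $N=2$, and expected such terms to be unavoidable for $N\ge4$, with $N(N-2)/8$ remaining in each frequency for even $N$. Xuereb *et al.* [6,7] found that a periodic array at its transparency points couples strongly to the profiles $\sin[2\pi l(j-\frac12)/N]$, where $j$ labels the membranes. These profiles span only $\lfloor N/2\rfloor$ dimensions. Newsom *et al.* [8] obtained a coupling that grows exponentially with $N$ until it saturates, but for one mode only. Liu *et al.* [9] showed that dark modes can be removed by using several optical modes, most efficiently when their coupling vectors are perpendicular. Cao *et al.* [10] demonstrated this with two membranes.

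We build on the sinusoidal profiles of Ref. [6] and on the relation between coupling and intensity used in Ref. [8]. To our knowledge, no earlier work gives a complete orthogonal set of couplings at arbitrary $N$ and reflectivity, or the associated bilinear terms and their cancellation.

We use the one-dimensional model of Ref. [5]. Perfect mirrors stand at $q_0=0$ and $q_{N+1}=\ell$. Between them are $N$ thin lossless membranes of mass $m$ and frequency $\omega_m$, with equilibrium positions $q_j$ and displacements $x_j$. Their reflectivity $R\in(0,1)$ is independent of the optical frequency, and we write $r=\sqrt R=\sin\theta$ and $\zeta=\tan\theta$. When the optical resonances are separated by much more than $\omega_m$ and their linewidths, the Hamiltonian is

$$
H=\sum_{j=1}^N\left(\frac{p_j^2}{2m}+\frac12m\omega_m^2x_j^2\right)+\sum_\nu\hbar\omega_\nu(\mathbf x)\,a_\nu^\dagger a_\nu, \tag{1}
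$$

with

$$
\omega_\nu(\mathbf x)=\omega_\nu+\mathbf B_\nu\cdot\mathbf x+\tfrac12\,\mathbf x\cdot K_\nu\mathbf x+\dots \tag{2}
$$

Statements called exact below are exact within this model.

We first express $\mathbf B$ and $K$ through the field $u$ of a resonance with wave number $k=\omega/c$. In gap $j=0,\dots,N$, of length $d_j=q_{j+1}-q_j$, write

$$
w=(u,u'/k)=\sqrt{I_j}\,(\sin\chi,\cos\chi).
$$

Crossing the gap advances $\chi$ by $\varphi_j=kd_j$. Crossing a membrane replaces $w_2$ by $w_2-2\zeta w_1$. Let $\tilde w$ be a second, independent solution, and let $w^\perp=\partial w/\partial\chi=(w_2,-w_1)$. Both maps have unit determinant, so the Wronskian $\mathcal W=w^\perp\cdot\tilde w$ is the same everywhere. The quantity $C_j=w\cdot\tilde w/\mathcal W$ is constant within gap $j$.

A small change $\delta\varphi_i$ adds $w^\perp\delta\varphi_i$ to the field in gap $i$. Taking scalar products with $w$ and $w^\perp$ shows that $w^\perp=-C_iw+I_i\tilde w/\mathcal W$ there. With the field at the left mirror held fixed, the change at membrane $j$ is therefore

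$$
\delta w=\sum_{i<j}\left(-C_iw+I_i\tilde w/\mathcal W\right)\delta\varphi_i, \tag{3}
$$

and the intensities change by

$$
\delta I_j=2\sum_{i<j}(C_jI_i-C_iI_j)\,\delta\varphi_i. \tag{4}
$$

The boundary condition at the right mirror is preserved only if the total admixture of $\tilde w$ vanishes, that is, if $\sum_{i=0}^NI_i\delta\varphi_i=0$. Inserting $\delta\varphi_i=d_i\delta k+k(x_{i+1}-x_i)$, with $x_0=x_{N+1}=0$, recovers the radiation-pressure formula [8]

$$
B_j=\omega\,\frac{I_j-I_{j-1}}{W},\qquad W=\sum_{i=0}^NI_id_i. \tag{5}
$$

The vector $K\mathbf x$ is the first variation of $\mathbf B$, and follows from Eq. (4).

In a reflection-symmetric cavity $I_j=I_{N-j}$, so that $B_{N+1-j}=-B_j$ for every resonance. At least $\lceil N/2\rceil$ modes then have no linear coupling, however many lasers are used. The symmetry must therefore be broken.

Consider membranes at $q_j=y_jd$, where $y_j=j-\frac12$, in a cavity of length $\ell=\Lambda d$. We treat two cases together.

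- **Cavity A** has $\Lambda=N+\frac12$ and ordinary mirrors, $u(0)=u(\ell)=0$.
- **Cavity B** has $\Lambda=N$, and the reflection phases of its right mirror differ by $\pi$ for the two linear polarizations. Thus $u(\ell)=0$ for one polarization and $u'(\ell)=0$ for the other.

We define the collective coordinates $Q_s=\mathbf e_s\cdot\mathbf x$ by

$$
(\mathbf e_s)_j=\mathcal N_s^{-1}\sin(s\pi y_j/\Lambda),\qquad s=1,\dots,N. \tag{6}
$$

Here $\mathcal N_s^2=\Lambda/2$, except that $\mathcal N_N^2=N$ in cavity B. These vectors form an orthonormal basis. Indeed, they are eigenvectors with distinct eigenvalues of the symmetric map $v_j\mapsto v_{j+1}+v_{j-1}$, with $v_0=-v_1$ and with $v_{N+1}=0$ (A) or $v_{N+1}=-v_N$ (B). Since $2y_j$ is odd, we have for any $\nu$

$$
\sin\frac{(2\Lambda-\nu)\pi y_j}{\Lambda}=\sin\frac{\nu\pi y_j}{\Lambda},\qquad
\cos\frac{(2\Lambda-\nu)\pi y_j}{\Lambda}=-\cos\frac{\nu\pi y_j}{\Lambda}. \tag{7}
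$$

We also need the identity

$$
\sum_{j=0}^Nd_j\cos\beta j=0\qquad\text{if }\beta\Lambda\in\pi\mathbb Z\text{ and }\beta\notin2\pi\mathbb Z. \tag{8}
$$

It holds because the sum equals $d\sin(\beta\Lambda)/[2\sin(\beta/2)]$ in cavity A, and $\cos(\beta/2)$ times that expression in cavity B.

To find the spectrum, set $u_j=u(y_jd)$, continuing the standing waves of the two end gaps to define $u_0$ and $u_{N+1}$. The matching conditions give the usual Bloch recurrence [11]

$$
u_{j+1}+u_{j-1}=2u_j\cos\kappa,\qquad \cos\kappa=\cos kd-\zeta\sin kd. \tag{9}
$$

For $0<\kappa<\pi$ we have $\sin kd\neq0$. The left mirror requires $u_0=-u_1$, so $u_j=\sin\kappa y_j$. In cavity A the right mirror requires $u_{N+1}=0$, or $\sin\kappa\Lambda=0$. In cavity B it requires $u_{N+1}=\mp u_N$, which gives $\sin\kappa N=0$ for one polarization and $\cos\kappa N=0$ for the other. For each positive integer $n$ there is thus a band of resonances

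$$
\kappa_\nu=\frac{\nu\pi}{2\Lambda},\qquad k_\nu d=2\pi n-\theta-\arccos(\cos\theta\cos\kappa_\nu), \tag{10}
$$

with $\nu=2,4,\dots,2N$ in cavity A and $\nu=1,2,\dots,2N-1$ in cavity B.

For any two solutions, the scalar product in gap $j$ is

$$
w\cdot\tilde w=\frac{u_j\tilde u_j+u_{j+1}\tilde u_{j+1}-(u_j\tilde u_{j+1}+u_{j+1}\tilde u_j)\cos kd}{\sin^2kd}.
$$

Taking both to be $\sin\kappa y_j$ and using Eq. (9) gives

$$
I_j=\frac{\sin(kd+\theta)+r\cos2\kappa j}{\cos\theta\,\sin kd}.
$$

Taking instead $\tilde u_j=\cos\kappa y_j$ gives $w\cdot\tilde w=-\zeta\sin(2\kappa j)/\sin kd$ and $\mathcal W=\sin\kappa/\sin kd$. After rescaling the field, we therefore have

$$
I_j=1-V\cos2\kappa j,\qquad C_j=-\frac{\zeta\sin2\kappa j}{\sin\kappa}, \tag{11}
$$

where $V=r/D$ and $D=-\sin(kd+\theta)=\sqrt{R+(1-R)\sin^2\kappa}$.

By Eq. (8), $W=\ell$. Equations (5) and (7) then give

$$
\mathbf B_\nu=\frac{2\omega_\nu}{\ell}\,V_\nu\,\mathcal N_\sigma\sin\kappa_\nu\;\mathbf e_\sigma,\qquad \sigma=\min(\nu,2\Lambda-\nu). \tag{12}
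$$

Each resonance couples linearly to exactly one collective mode. In cavity A, the even indices $\nu\le N$ supply all even $\sigma$, and the even indices $\nu>N$ supply all odd $\sigma=2N+1-\nu$. *The $N$ consecutive resonances of cavity A thus address the $N$ orthogonal modes one to one.* No smaller number of resonances could reach all modes, since each supplies a single vector $\mathbf B$. In cavity B, mode $\sigma$ is addressed by the pair $\nu=\sigma,\,2N-\sigma$, which reduces to a single resonance for $\sigma=N$.

We turn to the bilinear terms. Fix a resonance $\nu$ and displace the array along any mode $s\ne\sigma$, taking $x_j=\sin\alpha y_j$ with $\alpha=s\pi/\Lambda$ and omitting the infinitesimal amplitude. Then $\mathbf B\cdot\mathbf x=0$, so that $\delta k=0$ and $\sum_iI_i\,\delta d_i=0$. Equations (4) and (11) give

$$
\delta I_j=-\frac{2\zeta k}{\sin\kappa}\,(A_j-VZ_j), \tag{13}
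$$

where

$$
A_j=\sum_{i<j}(\sin2\kappa j-\sin2\kappa i)(x_{i+1}-x_i),\qquad
Z_j=\sum_{i<j}\sin[2\kappa(j-i)]\,(x_{i+1}-x_i).
$$

Because $s\ne\sigma$, neither of $\alpha\pm2\kappa$ is a multiple of $2\pi$, and the constant

$$
\eta=\frac{\sin(\alpha/2)\sin2\kappa}{\cos2\kappa-\cos\alpha}
$$

is finite. Summing $A_j$ by parts, and using $\sum_{l=1}^j\sin\beta y_l=(1-\cos\beta j)/[2\sin(\beta/2)]$, we find

$$
A_j=2\sin\kappa\sum_{l=1}^jx_l\cos2\kappa y_l
=\eta-\frac{\sin\kappa}{2}\sum_\pm\frac{\cos[(\alpha\pm2\kappa)j]}{\sin(\alpha/2\pm\kappa)}. \tag{14}
$$

The second sum starts from $Z_0=0$ and $Z_1=\sin2\kappa\sin(\alpha/2)$, and obeys

$$
Z_{j+1}+Z_{j-1}-2Z_j\cos2\kappa=2\sin2\kappa\,\sin(\alpha/2)\cos\alpha j.
$$

Substitution shows that the solution is $Z_j=\eta(\cos2\kappa j-\cos\alpha j)$. Hence

$$
A_j-VZ_j=\eta I_j+F_j,\qquad F_j=A_j-\eta+V\eta\cos\alpha j.
$$

The term $\eta I_j$ only rescales the field and drops out of $I_j/W$. The term $F_j$ leaves $W$ unchanged, by Eqs. (8) and (14). Varying Eq. (5) therefore gives

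$$
(K\mathbf x)_j=-\frac{2\zeta k\omega}{\ell\sin\kappa}\,(F_j-F_{j-1}).
$$

The first form of Eq. (14) yields $F_j-F_{j-1}=2[\sin\kappa\cos2\kappa y_j-V\eta\sin(\alpha/2)]x_j$. We conclude that, for all $s\neq\sigma$,

$$
(K_\nu\mathbf e_s)_j=-\frac{4\zeta ck_\nu^2}{\ell}\left[\cos\frac{\nu\pi y_j}{\Lambda}-\frac{V_\nu\cos\kappa_\nu\,(1-\cos\alpha)}{\cos2\kappa_\nu-\cos\alpha}\right](\mathbf e_s)_j. \tag{15}
$$

Since $K_\nu$ is symmetric, this determines every bilinear coefficient $\mathbf e_{s'}\cdot K_\nu\mathbf e_s$ with $s\ne s'$.

The second term in the bracket does not depend on $j$ and does not mix modes. The first turns the profile $s$ into the two profiles $s\pm\nu$, each of which is, by Eq. (7), zero or proportional to one basis vector. A given resonance thus couples each mode to at most two others. Its frequency contains at most $N$ bilinear terms, in contrast to the quadratic growth anticipated in Ref. [5].

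In cavity B these remaining terms can be cancelled. The replacement $\nu\to2N-\nu$ sends $\kappa$ to $\pi-\kappa$ and leaves $V$ unchanged. It therefore reverses the sign of both terms in the bracket of Eq. (15), while preserving the direction of $\mathbf B$. For $\nu=N$ the bracket vanishes. Let each pair be driven with mean photon numbers that satisfy

$$
\bar n_\sigma\,\omega_\sigma^2=\bar n_{2N-\sigma}\,\omega_{2N-\sigma}^2. \tag{16}
$$

The symmetric matrix $\bar n_\sigma K_\sigma+\bar n_{2N-\sigma}K_{2N-\sigma}$ then annihilates every $\mathbf e_s$ with $s\ne\sigma$. It must be a multiple of the projector on $\mathbf e_\sigma$.

Now write $a_\nu=\sqrt{\bar n_\nu}+\delta a_\nu$ in the frames of the drives, whose detunings are $\Delta_\nu$. Keeping all terms of second order in the fluctuations, Eq. (1) becomes $H=\sum_sH_s$, with

$$
H_s=\frac{P_s^2}{2m}+\frac12m\Omega_s^2Q_s^2+\hbar\sum_{\nu\in\{s,\,2N-s\}}\left[-\Delta_\nu\,\delta a_\nu^\dagger\delta a_\nu+\sqrt{\bar n_\nu}\,|\mathbf B_\nu|\,Q_s(\delta a_\nu+\delta a_\nu^\dagger)\right]. \tag{17}
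$$

Here $P_s$ is conjugate to $Q_s$, and $\Omega_s$ depends only on the power in pair $s$. This is our main result. *For every $N$ and every reflectivity, the linearized array separates exactly into $N$ independent optomechanical systems.* The light that addresses one mode does not damp, shift or mix the others, and the first terms that couple different modes are cubic in the fluctuations. The single-oscillator theory of cooling, trapping and readout [1,12] thus applies to all modes at once, with separately chosen parameters.

Cancelling an unwanted optical term with a second drive is a familiar device, see e.g. Ref. [13]. Here one condition per pair removes all of that pair's cross couplings. The two resonances of a pair have the same polarization and lie symmetrically about $\omega_N$.

The $q_j$ above are equilibrium positions in the presence of the mean radiation pressure, but that pressure can itself be cancelled. Reversing the sign of the arccosine in Eq. (10) gives the neighboring band, for which the same derivation holds with $V\to-V$. A second balanced pair from that band pushes the same mode in the opposite direction and preserves the separation into independent systems.

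The birefringent mirror can also be avoided, at the price of a small error. Take cavity B with an ordinary right mirror, moved outward by $d/4M$ for an integer $M$. In the band $n=Mn'$, Eq. (10) shows that the added phase $kd/4M$ differs from $n'\pi/2$ by less than $\pi/4M$. Even and odd $n'$ thus reproduce the two boundary conditions. The derivative of the resonance condition with respect to $k$ is proportional to $W>0$, so the implicit function theorem applies. Two colors then reproduce $\mathbf B_\nu/k_\nu$ and $K_\nu/k_\nu^2$ with errors $O(1/M)$ at fixed $N$ and $R$.

We next compare the couplings with those of a single membrane. If $\chi_j$ is the phase of the field just before membrane $j$, the matching condition gives

$$
\rho_j\equiv\frac{I_j}{I_{j-1}}=1+2\zeta^2-2\zeta\sqrt{1+\zeta^2}\,\sin(2\chi_j+\theta), \tag{18}
$$

which ranges from $(1-r)/(1+r)$ to $(1+r)/(1-r)$. Suppose that the only loss is a small transmission $T$ of the left mirror, so that the linewidth is $\gamma=cTI_0/2W$ [8]. By Eq. (5), one membrane placed anywhere in a cavity of any length has $|B|/\gamma\le4kr/[T(1-r)]$. For the array, Eqs. (11) and (12) give

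$$
\frac{|\mathbf B_\nu|}{\gamma_\nu}=\frac{4kr}{T(1-r)}\;\mathcal N_\sigma\,\frac{D_\nu+r}{(1+r)\sin\kappa_\nu}\;\ge\;\sqrt{\frac N2}\;\frac{4kr}{T(1-r)}, \tag{19}
$$

where we used $D_\nu\ge\sin\kappa_\nu$. All $N$ modes thus benefit from collective enhancement in the same cavity. At fixed $\nu$ the enhancement grows as $N^{3/2}$, as in Ref. [6]. For one selected mode the configuration of Ref. [8] is stronger, and in either case absorption eventually limits the gain.

A QND measurement of energy calls for a purely quadratic coupling [2], and we can classify all resonances that provide one. Equation (3) gives $I_{j-1}\delta\chi_j=\sum_{i<j}I_i\delta\varphi_i$. For arbitrary membrane positions we therefore have

$$
\delta\ln\rho_j=\frac{\rho_j'}{I_j}\sum_{i<j}I_i\,\delta\varphi_i,\qquad \rho_j'=\frac{d\rho_j}{d\chi_j}. \tag{20}
$$

If $\mathbf B=0$, all $I_j$ are equal and $\delta k=0$. Equation (18) then requires $\chi_j=0$ or $\pi/2-\theta$ modulo $\pi$, where $\rho_j'=-4\zeta$ or $+4\zeta$ respectively. Equation (20) reduces to $\delta\rho_j=\rho_j'kx_j$, so that

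$$
K_{jl}=\mp\frac{4\zeta ck^2}{\ell}\,\delta_{jl}, \tag{21}
$$

with the sign set by $\chi_j$. This matrix has full rank and shows no collective enhancement. For $N>1$, a resonance free of all linear coupling can therefore never single out one mode. For $N=2$, with both membranes at nodes, Eq. (21) reproduces the coefficient $M_{n,1}$ of Ref. [5].

Selective cooling provides a way around this restriction. Cavity B has a resonance at $k=2\pi n/d$ with a node on every membrane, and its frequency shift is $-(2\zeta ck^2/\ell)\sum_sQ_s^2$. In the rotating-wave approximation it measures the total phonon number $\sum_sb_s^\dagger b_s$, which commutes with each $b_s^\dagger b_s$. To read out mode $s$, one first cools the other $N-1$ modes, which by Eq. (17) leaves mode $s$ alone, and then measures the total. The total differs from $b_s^\dagger b_s$ with a probability no larger than the summed residual occupation of the other modes. Resolving single phonons remains subject to the same kind of loss constraint as for one membrane [14].

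The pairing of resonances is not peculiar to periodic arrays. Let the membranes have arbitrary reflectivities $R_j\in(0,1)$, let the mirrors be ordinary, and let $d_0,\dots,d_N$ be rationally independent. Then, for any direction $\mathbf v$ and to any prescribed accuracy, there are two resonances with $\mathbf B$ along $\mathbf v$ and with opposite values of $K/k^2$.

To see this, choose $I_0=1$ and $I_j=1+\epsilon\sum_{i\le j}v_i$, so that Eq. (5) gives $\mathbf B\parallel\mathbf v$. For small $\epsilon>0$, each ratio $\rho_j$ lies inside the range of Eq. (18). It is attained at two phases $\chi_j$, at which the slopes $\rho_j'$ are opposite. Any list of these phases is realized by choosing $\varphi_0,\dots,\varphi_{N-1}$ in turn, after which $\varphi_N$ is fixed by the right mirror. By Eqs. (5) and (20), $K/k^2$ is, up to terms $O(1/k)$, linear in the slopes, with coefficients that depend only on the intensities and lengths. Reversing all slopes thus preserves $\mathbf B/k$ and reverses this leading term. By Kronecker's theorem, there are arbitrarily large $k$ for which $(kd_0,\dots,kd_N)$ is arbitrarily close, modulo $\pi$, to either list of gap phases. Since $W>0$, a true resonance lies correspondingly close, which proves the claim. This use of the flow on a torus is borrowed from the theory of quantum graphs [15]. The argument gives no bound on the optical bandwidth required, whereas cavities A and B need only one band.

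Reference [5] suggested that membrane arrays might process information in the manner of trapped ions [16]. That requires couplings that can be switched on as well as off, and Eq. (15) provides them. For any $s<s'$, the resonance $\nu=s'-s$ of cavity B has

$$
\mathbf e_{s'}\cdot K_\nu\mathbf e_s=-\frac{2\zeta ck_\nu^2}{\ell}\,\frac{\mathcal N_{s'}}{\mathcal N_s}\neq0. \tag{22}
$$

Unbalancing that pair produces, in the rotating-wave approximation, a hopping Hamiltonian $h$ of either sign that connects $s$ and $s'$. The optical springs of Eq. (17) supply each $\pm b_s^\dagger b_s$ separately. The commutator $[b_s^\dagger b_s,[b_{s'}^\dagger b_{s'},h]]$ is a nonzero multiple of $b_s^\dagger b_{s'}+b_{s'}^\dagger b_s$, and these operators together with the $b_s^\dagger b_s$ generate the Lie algebra $\mathfrak u(N)$. If dissipation is neglected, every passive linear transformation of the $N$ modes can therefore be reached by varying the drives [17]. The hopping is of second order in the zero-point motion and hence slow. We have not analyzed its competition with decoherence.

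In conclusion, we have constructed cavities in which every collective mode of an arbitrarily large membrane array has its own optical resonances. A single balance condition per mode removes all bilinear couplings, so that the modes can be cooled, trapped and read out independently, each with a collectively enhanced coupling. Absorption, dispersion and positioning errors lie outside our treatment and will determine how large $N$ can be made in practice.

---

[1] M. Aspelmeyer, T. J. Kippenberg, and F. Marquardt, Rev. Mod. Phys. **86**, 1391 (2014).

[2] J. D. Thompson *et al.*, Nature **452**, 72 (2008).

[3] P. Piergentili *et al.*, New J. Phys. **20**, 083024 (2018); C. Gärtner *et al.*, Nano Lett. **18**, 7171 (2018); L. Tenbrake *et al.*, arXiv:2609.01145.

[4] C. Genes, D. Vitali, and P. Tombesi, New J. Phys. **10**, 095009 (2008); M. Darvishi and B. M. Rodríguez-Lara, arXiv:2612.04807.

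[5] M. Bhattacharya and P. Meystre, arXiv:0804.1190; Phys. Rev. A **78**, 041801 (2008). We refer to the arXiv text.

[6] A. Xuereb, C. Genes, and A. Dantan, Phys. Rev. Lett. **109**, 223601 (2012); Phys. Rev. A **88**, 053803 (2013).

[7] A. Xuereb, C. Genes, G. Pupillo, M. Paternostro, and A. Dantan, Phys. Rev. Lett. **112**, 133604 (2014).

[8] D. C. Newsom, F. Luna, V. Fedoseev, W. Löffler, and D. Bouwmeester, Phys. Rev. A **101**, 033829 (2020); arXiv:1909.11384.

[9] J.-Y. Liu *et al.*, Phys. Rev. A **105**, 053518 (2022). See also J. Huang *et al.*, Phys. Rev. A **106**, 013526 (2022).

[10] Y. Cao, C. Yang, J. Sheng, and H. Wu, arXiv:2412.15881.

[11] I. H. Deutsch, R. J. C. Spreeuw, S. L. Rolston, and W. D. Phillips, Phys. Rev. A **52**, 1394 (1995).

[12] I. Wilson-Rae, N. Nooshi, W. Zwerger, and T. J. Kippenberg, Phys. Rev. Lett. **99**, 093901 (2007); F. Marquardt, J. P. Chen, A. A. Clerk, and S. M. Girvin, *ibid.* **99**, 093902 (2007).

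[13] J. J. Slim and E. Verhagen, arXiv:2605.18289.

[14] H. Miao, S. Danilishin, T. Corbitt, and Y. Chen, Phys. Rev. Lett. **103**, 100402 (2009).

[15] F. Barra and P. Gaspard, J. Stat. Phys. **101**, 283 (2000).

[16] J. I. Cirac and P. Zoller, Phys. Rev. Lett. **74**, 4091 (1995).

[17] V. Jurdjevic and H. J. Sussmann, J. Differential Equations **12**, 313 (1972). We use the fact that controls available with both signs reach the whole connected Lie group whose algebra they generate.
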